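\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathsf R}
\renewcommand{\L}{\mathsf L}
\newcommand{\D}{\mathsf D}
\newcommand{\V}{\mathcal V}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\dfrom}{\dashleftarrow}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Exact lengths for chains of J\'onsson and Gumm terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipparini proved that J\'onsson terms can be traded for equally many
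directed J\'onsson terms. We determine all the implications between
Maltsev conditions given by pattern paths, both for congruence
distributive and for congruence modular varieties, with no finiteness
assumption. We also prove that every $n$-modular variety is $n$-Gumm and
$n$-directed Gumm. This bound is optimal and solves a problem of Lakser,
Taylor and Tschantz.
\end{abstract}

\maketitle

\section{Introduction}

J\'onsson terms \cite{J} characterize congruence distributivity, while
Day terms \cite{Day} and Gumm terms \cite{G} characterize congruence
modularity. Kazda, Kozik, McKenzie and Moore \cite{KKMM} found directed
forms of the conditions of J\'onsson and Gumm, and Lipparini
\cite[Theorems 4.3 and 4.5]{Li} showed that passing to the directed form
costs no additional term. These conditions belong to a larger family,
introduced by Kazda and Valeriote \cite{KV}, whose members are indexed by
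paths. For general paths, the results of \cite{Li} need the
$2$-generated free algebra to be finite.

Here are the definitions. A \emph{pattern} is a nonempty word
$P=P_1\cdots P_m$ in the letters $\R,\L,\D$. It is \emph{solid} if $\D$
does not occur in it, and $P\op$ is $P$ read backwards. A variety $\V$
\emph{realizes} $P$ if it has binary terms $s_0,\dots,s_m$ and ternary
terms $t_1,\dots,t_m$ with $s_0(x,z)\approx x$, $s_m(x,z)\approx z$ and
\begin{align*}
s_{i-1}(x,z)&\approx t_i(x,x,z),& t_i(x,z,z)&\approx s_i(x,z),
 &&\text{if }P_i=\R,\\
s_{i-1}(x,z)&\approx t_i(x,z,z),& t_i(x,x,z)&\approx s_i(x,z),
 &&\text{if }P_i\ne\R,\\
t_i(x,y,x)&\approx x,&&&&\text{if }P_i\ne\D.
\end{align*}
For $n\ge2$, a variety is called \emph{$n$-distributive},
\emph{$n$-alvin} or \emph{$n$-Gumm} if it realizes, respectively, the
pattern $\R\L\R\L\cdots$, $\L\R\L\R\cdots$ or $\D\R\L\R\L\cdots$ of length
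$n-1$. It is \emph{$n$-directed distributive} if it realizes $\R^{n-1}$,
and \emph{$n$-directed Gumm} if it realizes $\R^{n-2}\D$. It is
\emph{$n$-modular} if it has \emph{Day terms} $d_0,\dots,d_n$, that is,
terms such that $d_0(x,y,z,w)\approx x$, $d_n(x,y,z,w)\approx w$ and
\begin{equation}\label{day}
\begin{aligned}
d_i(x,y,y,x)&\approx x,&&\text{for all }i,\\
d_i(x,x,w,w)&\approx d_{i+1}(x,x,w,w),&&\text{for $i$ even},\\
d_i(x,y,y,w)&\approx d_{i+1}(x,y,y,w),&&\text{for $i$ odd}.
\end{aligned}
\end{equation}

We first prove that in every variety, and in every pattern, any $\L$ can
be changed to $\R$ (Theorem \ref{flip}). This contains the main theorems
of \cite{Li} and solves \cite[Problem 5.7(a)]{Li}.

We then find all the implications. Write $P\sqsubseteq Q$ if there is a
strictly increasing map from the positions of $P$ to those of $Q$ which
sends each occurrence of $\R$ to an occurrence of $\R$. Theorem
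\ref{class} says that, for congruence distributive varieties,
\[
P\text{ implies }Q\quad\text{if and only if}\quad
P\sqsubseteq Q\ \text{ or }\ P\op\sqsubseteq Q.
\]
For congruence modular varieties the only further requirement is that $Q$
contains $\D$ if $P$ does. Several particular instances were known.
Besides those in \cite{Li}, there are the counterexamples in
\cite{FV,sharp}, the theorem that a congruence distributive $n$-Gumm
variety is $n$-alvin \cite{LGA}, and Lipparini's theorem on Pixley terms
in distributive $n$-permutable varieties, for which see \cite{KKMM}.

The method also allows us to start from Day terms. Lakser, Taylor and
Tschantz \cite{LTT} showed that an $n$-modular variety is
$(n^2-n+1)$-Gumm and asked for the best bound; see also the discussions in
\cite{sharp,LGA}. Theorem \ref{daygumm} shows that the best bound is $n$.
It also lowers to $n$ the distributivity level $n^2-n+2$ obtained in
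\cite{LGA} for distributive $n$-modular varieties. Finally, Theorem
\ref{rel} solves \cite[Problem 5.8]{Li}, with one factor fewer than was
asked for, and this is again optimal.

We use the calculus of arrows between binary terms developed in
\cite{KKMM,KV,Li}. The products of binary terms in Section \ref{useful}
and the substitution which reverses an arrow come from \cite{Li}. The
first new ingredient is Proposition \ref{normal}, which supplies enough
arrows between distant vertices of an arbitrary path. The second is a
shortening procedure. We take a long chain, known to exist, and substitute
two copies of it, one slightly ahead of the other, into the terms of a
short chain. The result is shorter than the long chain, and we repeat.

\section{Preliminaries}

We use the theorems of J\'onsson, Day and Gumm in the following form. A
variety is congruence distributive if and only if it is $n$-distributive
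for some $n$ \cite{J}. It is congruence modular if and only if it is
$n$-modular for some $n$ \cite{Day}, if and only if it is $n$-Gumm for
some $n$ \cite{G}. Moreover, $n$-modularity is equivalent to the
congruence inclusion
\begin{equation}\label{dayid}
\alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq
\alpha\beta\circ\alpha\gamma\circ\alpha\beta\circ\cdots
\qquad(n\text{ factors}),
\end{equation}
where juxtaposition of relations denotes intersection.

\begin{convention}
Day terms are idempotent, and so are the terms realizing a pattern.
Passing to idempotent term reducts, we can and do assume that $\V$ is
idempotent. We let $\mathbf F$ be the free algebra of $\V$ on $x,z$, and
we identify its elements with binary terms. Thus $s(a,b)\in F$ is defined
for $s,a,b\in F$.
\end{convention}

\begin{definition}
Let $T$ be the subuniverse of $\mathbf F^3$ generated by $(x,x,x)$,
$(x,z,z)$ and $(z,z,x)$. It consists of the triples
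\[
\bigl(t(x,x,z),\,t(x,z,z),\,t(x,z,x)\bigr),\qquad t\text{ a ternary term}.
\]
We write $a\dto b$ if $(a,b,c)\in T$ for some $c$, and call $c$ a
\emph{label} of the arrow. We write $a\to b$ if $(a,b,x)\in T$. As
relation symbols, $\R,\L,\D$ stand for $\to$, $\leftarrow$, $\dfrom$,
respectively.

A \emph{$P$-walk} is a sequence $a_0,\dots,a_m$ in $F$ such that
$a_{i-1}\mathrel{P_i}a_i$ for $1\le i\le m$. Hence $\V$ realizes $P$
exactly when there is a $P$-walk from $x$ to $z$. We call such a walk a
\emph{realization} of $P$.
\end{definition}

\begin{remark}\label{easy}
A realized pattern stays realized if we insert a letter (repeat a vertex),
if we change an $\L$ to $\D$, or if we read it backwards (replace each
$t_i(x,y,z)$ by $t_i(z,y,x)$ and reverse the order of the terms).
\end{remark}

\section{Arrows between distant vertices}\label{useful}

Items (i), (ii) and (iii)(a) below are contained in
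\cite[Proposition 3.2]{Li}.

\begin{lemma}\label{calc}
\begin{enumerate}[(i)]
\item The relations $\to$ and $\dto$ are reflexive and compatible, and
$x\dto a\dto z$ for every $a\in F$.
\item Let $X$ be a letter, and let $s\mathrel Xs'$, $a\mathrel Xa'$ and
$b\mathrel Xb'$. Assume the \emph{cross condition}
\[
a\dto b'\ \text{ if }X=\R,\qquad a'\dto b\ \text{ if }X\ne\R.
\]
Then $s(a,b)\mathrel Xs'(a',b')$.
\item
\begin{enumerate}[(a)]
\item If $s\leftarrow s'$ and $b\dto a$, then $s(a,b)\to s'(a,b)$.
\item If $s\dfrom s'$ and $a\to b$, then $s(a,b)\leftarrow s'(a,b)$.
\item If $s\dfrom s'$ and $a\to b\to c$, then $s(a,b)\to s'(b,c)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compatibility holds because $T$ is a subuniverse and $\V$ is
idempotent. Since $x\to x$, $z\to z$ and $x\dto z$, we get $a\to a$ and
$a(x,x)\dto a(x,z)\dto a(z,z)$.

(ii) Let $X=\R$ and let $t$ witness $s\to s'$. Apply $t$ to the triples
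$(a,a',x)$, $(a,b',c)$, $(b,b',x)$ of $T$, where $c$ is a label of
$a\dto b'$. The result is $(s(a,b),s'(a',b'),x)$. For $\L$, exchange
primed and unprimed elements. For $\D$, do the same and disregard the
labels.

(iii) There is a term $t$ with $s(x,z)\approx t(x,z,z)$ and
$s'(x,z)\approx t(x,x,z)$. In (a) we also have $t(x,y,x)\approx x$, so
$t(a,b,b)\to t(a,a,b)$ as in (ii). In (b) and (c), compatibility of $\to$
gives $t(a,a,b)\to t(a,b,b)$ and $t(a,b,b)\to t(b,b,c)$, respectively.
\end{proof}

For $a,b\in F$ put $ab=a(b,z)$. This product is associative, $x$ is its
identity element, and $za=z$. By Lemma \ref{calc}(i) and (ii), for every
letter $X$,
\begin{equation}\label{prod}
a\mathrel Xa'\text{ and }b\mathrel Xb'\quad\text{imply}\quad
ab\mathrel Xa'b'\ \text{ and }\ a(x,b)\mathrel Xa'(x,b').
\end{equation}
In particular, a termwise product of $P$-walks is a $P$-walk.

\begin{proposition}\label{normal}
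If $\V$ realizes $P$, then $P$ has a realization $s_0,\dots,s_m$ such that
\begin{equation}\label{star}\tag{$*$}
s_i\dto s_j\quad\text{whenever $i<j$ and $\R$ occurs among }
P_{i+1},\dots,P_j.
\end{equation}
\end{proposition}

\begin{proof}
We use downward induction on $i$. Suppose that a realization satisfies
\eqref{star} for all pairs whose first index is greater than $i$. We
modify it so as to include the first index $i$. There is nothing to do if
$i=0$, or if no $\R$ follows position $i$. Otherwise let $k>i$ be least
with $P_k=\R$.

For $1\le h\le i$, let $s_h^+=s_h$ if $P_h=\R$, and $s_h^+=s_{h-1}$ if
not. In both cases $s_{h-1}\to s_h^+$ and $s_h\dto s_h^+$. Put
\[
c=s_{i-1}\cdots s_1s_0,\qquad c^+=s_i^+\cdots s_2^+s_1^+.
\]
By \eqref{prod} and since $s_0=x$,
\begin{equation}\label{gain}
c\to c^+\qquad\text{and}\qquad s_ic=s_i\cdots s_2s_1\dto c^+.
\end{equation}
Now define
\[
c_j=s_{\min(i-1,j)}\cdots s_{\min(1,j)}s_{\min(0,j)}\ \text{ for }j<k,
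\qquad c_j=c^+\ \text{ for }j\ge k.
\]
Then $c_0=x$, and $c_j=c$ for $i\le j<k$. The sequence $(c_j)$ is a
$P$-walk. Indeed, before step $k$ it is a product of walks, at step $k$ we
have $c\to c^+$, and afterwards it is constant. Hence the elements
$s'_j=s_jc_j$ form a realization of $P$.

If $j\ge k$, then $s'_i=x(s_ic)\dto s_jc^+=s'_j$, by \eqref{prod} and
\eqref{gain}. If $i<i'<j$, then $c_{i'}\dto c_j$, so the arrow
$s_{i'}\dto s_j$, when present, yields $s'_{i'}\dto s'_j$. This completes
the induction step.
\end{proof}

\section{Every solid left arrow can be reversed}

In this section $U$ and $W$ are arbitrary words, possibly empty.

\begin{theorem}\label{flip}
Every variety which realizes $U\L W$ realizes $U\R W$.
\end{theorem}

\begin{proof}
Let $P=U\L W$, let $h$ be the position of the displayed $\L$, and take a
realization $s_0,\dots,s_m$ satisfying \eqref{star}. Let
$P_{p+1}\cdots P_q$ be the maximal block of consecutive $\L$'s containing
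position $h$, so that $p<h\le q$. Define
\[
a_i=\begin{cases}s_i&i<h,\\ s_{i-1}&h\le i\le q,\\ a^*&i>q,\end{cases}
\qquad\qquad
b_i=\begin{cases}b^*&i<p,\\ s_{i+1}&p\le i<h,\\ s_i&i\ge h.\end{cases}
\]
Here $a^*=s_{q-1}$ if $P_{q+1}=\R$, and $a^*=x$ if $P_{q+1}=\D$.
Similarly, $b^*=s_{p+1}$ if $P_p=\R$, and $b^*=z$ if $P_p=\D$. We do not
need $a^*$ when $q=m$, nor $b^*$ when $p=0$.

Both $(a_i)$ and $(b_i)$ are $P$-walks, since the indices are shifted only
inside a block of equal letters, and since $a_q\dfrom x$ and
$z\dfrom b_p$. Put $r_i=s_i(a_i,b_i)$. Then $r_0=x$ and $r_m=z$. By Lemma
\ref{calc}(iii)(a),
\[
r_{h-1}=s_{h-1}(s_{h-1},s_h)\to s_h(s_{h-1},s_h)=r_h.
\]
For $i\ne h$, Lemma \ref{calc}(ii) gives $r_{i-1}\mathrel{P_i}r_i$ once we
check the cross condition. This is $a_{i-1}\dto b_i$ if $P_i=\R$, and
$a_i\dto b_{i-1}$ otherwise.

If $p<i\le q$ and $i\ne h$, then $P_i=\L$ and $a_i=b_{i-1}$, so the
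condition holds.

Let $i\le p$. If $P_p=\D$, the required arrow ends at $z$. If $P_p=\R$, it
has the form $s_j\dto s_{p+1}$ with $j\le p-1$, and it holds by
\eqref{star}.

Let $i>q$. If $P_{q+1}=\D$, the required arrow starts at $x$. If
$P_{q+1}=\R$, it has the form $s_{q-1}\dto s_j$ with $j\ge q+1$, and it
holds by \eqref{star}.
\end{proof}

Thus \cite[Theorem 5.4(2) and Corollary 5.6]{Li} hold for all varieties.
We single out the following cases.

\begin{corollary}\label{directed}
A variety realizing some solid pattern of length $n-1$ is $n$-directed
distributive, hence congruence distributive. An $n$-Gumm variety realizes
$\D\R^{n-2}$ and $\R^{n-2}\D$.
\end{corollary}

\begin{proof}
Use Theorem \ref{flip} and Remark \ref{easy}. Inserting $\L$'s between the
letters of $\R^{n-1}$ produces J\'onsson terms.
\end{proof}

The next proposition is our first use of shortening.

\begin{proposition}\label{solid}
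If $\V$ realizes $U\D W$ and also $U\R^NW$, for some $N\ge1$, then $\V$
realizes $U\L W$.
\end{proposition}

\begin{proof}
Let $s_0,\dots,s_m$ realize $U\D W$, with the displayed $\D$ at position
$h$. Suppose first that $N=1+e$, where $e\in\{0,1\}$, and let
$u_0,\dots,u_{m+e}$ be a realization of $U\R^NW$ satisfying \eqref{star}.
Put
\[
r_i=s_i(u_i,u_h)\ \text{ for }i<h,\qquad
r_i=s_i(u_{h-1+e},u_{i+e})\ \text{ for }i\ge h.
\]
Then $r_0=x$ and $r_m=z$. By \eqref{star}, $u_j\dto u_h$ for $j<h$, and
$u_{h-1+e}\dto u_{j+e}$ for $j\ge h$. These are the cross conditions
needed to see that $r_0,\dots,r_{h-1}$ is a $U$-walk and $r_h,\dots,r_m$
is a $W$-walk.

If $e=0$, then $r_{h-1}\leftarrow r_h$ by Lemma \ref{calc}(iii)(b), so
$U\L W$ is realized. If $e=1$, then $r_{h-1}\to r_h$ by Lemma
\ref{calc}(iii)(c), so $U\R W$ is realized.

For arbitrary $N\ge2$, the pattern $U\D\R^{N-2}W$ is realized by Remark
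\ref{easy}. The case $e=1$, applied with $\R^{N-2}W$ in place of $W$,
lowers $N$ by one. Repeating, we reach $N=1$.
\end{proof}

\section{The implications between pattern paths}

Apart from Remark \ref{easy} and the results of the last section, nothing
else is needed to derive implications in the modular case. To see this we
construct counterexamples. As in \cite{sharp}, they involve a subalgebra
of a product in which one factor is a reduct of the two-element Boolean
algebra.

\begin{proposition}\label{model}
Let $P$ be solid, and suppose that $P\not\sqsubseteq Q$ and
$P\op\not\sqsubseteq Q$. Then some finite algebra generates a variety
which realizes $P$ and does not realize $Q$.
\end{proposition}

\begin{proof}
Let $P$ have length $m$ and $Q$ have length $n$. If $m=1$, then $P=\R$ and
$Q$ contains no $\R$. In this case the two-element lattice works, since
its terms are monotone. Assume from now on that $m\ge2$.

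\emph{Step 1: two relations on a chain.} Let $A=\{0,1,\dots,n+1\}$. For
$a\in A$, let $f(a)$ be the largest position $j<a$ with $Q_j\ne\R$, or $0$
if there is none. Let $g(a)$ be the least position $j>a$ with $Q_j=\R$, or
$n+1$ if there is none. Put
\[
E=\{(a,b)\mid f(a)\le b\},\qquad S=\{(a,b)\mid f(a)\le b\le g(a)\}.
\]
Since $f$ and $g$ are order preserving, $S$ and $E$ are sublattices of
$A^2$. Both contain all the pairs with $|a-b|\le1$.

Suppose that $w_0=0,w_1,\dots,w_n$ are such that $(w_{j-1},w_j)\in S$ when
$Q_j=\R$, and $(w_j,w_{j-1})\in E$ when $Q_j\ne\R$. Then
\begin{equation}\label{slow}
w_j\le j\quad\text{for every }j.
\end{equation}
Indeed, let $w_{j-1}<j$. If $Q_j=\R$, then $w_j\le g(w_{j-1})\le j$. If
$Q_j\ne\R$, then $w_j>j$ would give $f(w_j)\ge j>w_{j-1}$.

\emph{Step 2: operations on $A$.} Let $k_0=0$. Let $k_i=g(k_{i-1})$ if
$P_i=\R$, and $k_i=\min(k_{i-1}+1,n+1)$ if $P_i=\L$. Then $k_m=n+1$, for
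otherwise $i\mapsto k_i$ would show that $P\sqsubseteq Q$. Doing the same
with $P\op$ and numbering backwards, we obtain
$0=k'_m\le\dots\le k'_0=n+1$.

If $[p,q]$ is either $[k_{i-1},k_i]$ or $[k'_i,k'_{i-1}]$, then
$q\le g(p)$; moreover, $q\le p+1$ when $P_i=\L$. Writing $\med$ for the
median, consider the map
\[
b\mapsto\med(p,b,q)\ \text{ if }P_i=\R,\qquad
b\mapsto p+q-\med(p,b,q)\ \text{ if }P_i=\L.
\]
Call this map $\mu_i$ for the first interval and $\mu'_i$ for the second.
Both maps send pairs in $E$ to pairs in $S$. When $P_i=\R$, the image pair
lies in $E\cap[p,q]^2\subseteq S$. When $P_i=\L$, its entries differ by at
most $1$. Define
\[
\begin{array}{lll}
t_i(a,b,c)=\med(a,\mu_i(b),c),& s_i(a,c)=\med(a,k_i,c),&\text{if }a\le c,\\[2pt]
t_i(a,b,c)=\med(a,\mu'_i(b),c),& s_i(a,c)=\med(a,k'_i,c),&\text{if }a\ge c.
\end{array}
\]
Clearly $t_i(a,b,a)=a$, $s_0(a,c)=a$ and $s_m(a,c)=c$. Let $a\le c$ and
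$[p,q]=[k_{i-1},k_i]$. If $P_i=\R$, then
\[
t_i(a,a,c)=\med(a,p,c)\quad\text{and}\quad t_i(a,c,c)=\med(a,q,c),
\]
as one sees by distinguishing whether $a\le p$ and whether $c\ge q$. If
$P_i=\L$, each element is $\le p$ or $\ge q$, and the same distinction
shows that the two values are interchanged. The case $a\ge c$ is dual.
Thus $\mathbf A=(A;t_1,\dots,t_m)$ satisfies the identities for $P$.

\emph{Step 3: preservation.} Let $(a,a'),(b,b'),(c,c')\in E$, and put
$v=t_i(a,b,c)$ and $v'=t_i(a',b',c')$. We claim that $(v,v')\in E$, and
that $(v,v')\in S$ in each of the following cases:
\begin{enumerate}[(a)]
\item $(a,a')\in S$ and $(c,c')\in S$;
\item $i=1$ and $(a,a')\in S$;
\item $i=m$ and $(c,c')\in S$.
\end{enumerate}

We treat membership in $E$ and case (a) together. If $a\le c$ and
$a'\le c'$, or if $a\ge c$ and $a'\ge c'$, both follow from the property
of $\mu_i$ or $\mu'_i$ in Step 2, since $E$ and $S$ are closed under
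medians. Suppose instead that $a\le c$ and $a'\ge c'$. Then
$a\le v\le c$ and $c'\le v'\le a'$. Hence $f(v)\le f(c)\le c'\le v'$, and
in case (a) also $v'\le a'\le g(a)\le g(v)$. In the remaining case,
exchange the roles of $(a,a')$ and $(c,c')$.

For (b), the definition of $t_1$ gives $v\ge\min(a,k'_1)$ and
$v'\le\max(a',k_1)$. Since $k_1\le g(0)$ and $g(k'_1)=n+1$, we get
$v'\le g(a)\le g(v)$. For (c), we have $v\ge\min(c,k_{m-1})$ and
$v'\le\max(c',k'_{m-1})$. Since $k'_{m-1}\le g(0)$ and $g(k_{m-1})=n+1$,
we get $v'\le g(c)\le g(v)$.

\emph{Step 4: the second factor.} Let $\mathbf C$ be the algebra on
$\{0,1\}$ with $t_i(a,b,c)=a\vee c$ for $1<i<m$, and
\[
t_1(a,b,c)=a\vee(b^{(1)}\wedge c),\qquad
t_m(a,b,c)=c\vee(b^{(m)}\wedge a).
\]
Here $b^{(i)}=b$ if $P_i=\R$, and $b^{(i)}=1-b$ if $P_i=\L$. This algebra
satisfies the identities for $P$, with $s_i(a,c)=a\vee c$ for $0<i<m$. In
$\mathbf C$, the equality $t_i(a,b,c)=0$ forces $a=c=0$ if $1<i<m$, forces
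$a=0$ if $i=1$, and forces $c=0$ if $i=m$. So, by Step 3,
\[
B=(S\times\{0\})\cup(E\times\{1\})
\]
is a subuniverse of $\mathbf A\times\mathbf A\times\mathbf C$.

The variety generated by $\mathbf A\times\mathbf C$ realizes $P$. Applying
any ternary term $t$ to the elements $(0,0,0)$, $(0,n+1,1)$, $(n+1,n+1,0)$
of $B$, we get
\[
\bigl(t(0,0,n+1),\,t(0,n+1,n+1),\,t(0,1,0)\bigr)\in B.
\]
Hence the homomorphism $\mathbf F\to\mathbf A$ with $x\mapsto0$ and
$z\mapsto n+1$ maps $\dto$ into $E$ and $\to$ into $S$. The image of a
realization of $Q$ would contradict \eqref{slow}.
\end{proof}

\begin{theorem}\label{class}
Let $P$ and $Q$ be patterns.
\begin{enumerate}[(1)]
\item Every congruence distributive variety realizing $P$ realizes $Q$ if
and only if $P\sqsubseteq Q$ or $P\op\sqsubseteq Q$.
\item Every congruence modular variety realizing $P$ realizes $Q$ if and
only if the condition in \textup{(1)} holds and, in addition, $Q$ contains
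$\D$ in case $P$ does.
\item Suppose that $\D$ occurs in $P$ only as the first or last letter, if
at all. Then the condition in \textup{(2)} holds if and only if every
variety realizing $P$ realizes $Q$.
\end{enumerate}
Whenever one of these implications fails, it fails in a variety generated
by a finite algebra.
\end{theorem}

\begin{proof}
We begin with necessity. If the condition in (1) fails, change every $\D$
of $P$ to $\L$, which does not affect $\sqsubseteq$, and apply Proposition
\ref{model}. The resulting variety realizes $P$, and it is congruence
distributive by Corollary \ref{directed}. If $P$ contains $\D$ and $Q$
does not, consider the variety generated by the two-element group. It is
congruence modular and realizes $\D$, hence $P$. It is not congruence
distributive, so it does not realize $Q$.

For sufficiency, let $\V$ realize $P$. By Remark \ref{easy} we may assume
that $P\sqsubseteq Q$. After inserting the unmatched letters of $Q$ into
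$P$, we may also assume that the two patterns have the same length and
that $P_i=\R$ implies $Q_i=\R$.

Suppose that $\V$ is congruence distributive. By Corollary \ref{directed}
it realizes some $\R^N$, hence every $U\R^NW$. Proposition \ref{solid} now
changes all the $\D$'s of $P$ to $\L$. Each $\L$ can then be changed to
$\R$ by Theorem \ref{flip}, or to $\D$, as $Q$ requires. This proves (1).
It also proves (2) when $Q$ is solid, for then the condition in (2) makes
the original $P$ solid, so that $\V$ is congruence distributive.

Suppose that $\V$ is congruence modular and $Q_k=\D$. Since $P_k\ne\R$, we
may assume that $P_k=\D$. By Corollary \ref{directed}, $\V$ realizes
$\D\R^N$ and $\R^N\D$ for some $N\ge1$. Hence it realizes $U\R^NW$
whenever $UW$ contains $\D$. So Proposition \ref{solid} changes every $\D$
of $P$, except the one at position $k$, to $\L$, and we conclude as before.

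For (3), it is enough to know that such a $P$ implies congruence
modularity; see \cite[Example 2.4(h)]{Li}. For completeness, let
$a\mathrel\alpha d$ and
$a\mathrel\beta b\mathrel{\alpha\gamma}c\mathrel\beta d$. If $P_i\ne\D$,
then $t_i(a,a,d)$, $t_i(a,b,d)$, $t_i(a,c,d)$, $t_i(a,d,d)$ are all
related by $\alpha\beta\vee\alpha\gamma$. If $P_1=\D$, then
\[
a=t_1(a,b,b)\mathrel{\alpha\gamma}t_1(a,b,c)
\mathrel{\alpha\beta}t_1(a,a,d)=s_1(a,d),
\]
and a final $\D$ is treated symmetrically. Thus
$(a,d)\in\alpha\beta\vee\alpha\gamma$, which in the $4$-generated free
algebra yields Day terms.
\end{proof}

\section{Every $n$-modular variety is $n$-Gumm}

The identity $d_i(x,y,y,x)\approx x$ produces a solid arrow as soon as the
two outer arrows are solid and the two inner ones have a common label.
Common labels come from the following observation.

\begin{lemma}\label{swap}
If $w\to v$, then $(x,v,w)\in T$.
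\end{lemma}

\begin{proof}
Exchanging the first and third coordinates permutes the generators of $T$.
\end{proof}

\begin{theorem}\label{daygumm}
Let $n\ge2$ and let $\V$ be $n$-modular.
\begin{enumerate}[(1)]
\item $\V$ is $n$-Gumm and $n$-directed Gumm.
\item If $\V$ is congruence distributive, then it is $n$-distributive,
$n$-alvin and $n$-directed distributive.
\end{enumerate}
For $n\ge3$, none of these conclusions holds in general with $n-1$ in
place of $n$. In fact, some congruence distributive $n$-modular variety
realizes no pattern of length less than $n-1$.
\end{theorem}

\begin{proof}
(1) By Gumm's theorem, the pattern $\D\R\L\R\L\cdots$ of some length $M$
has a realization $u_0,\dots,u_M$. We show that $M$ can be replaced by
$\max(n-1,M-2)$. Iteration then shows that $\V$ is $n$-Gumm, and
Corollary \ref{directed} gives the rest.

Put $u_j=v_j=z$ for $j\ge M$, and define by downward recursion
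\[
v_j=u_j(x,v_{j+2}).
\]
This equality also holds for $j\ge M$. By \eqref{prod} and downward
induction,
\[
x=v_0\dfrom v_1\to v_2\leftarrow v_3\to v_4\leftarrow\cdots,
\]
since step $j$ uses only step $j$ of $(u_j)$ and the solid step $j+2$ of
$(v_j)$.

Let $j$ be odd and let $v$ be either $v_{j+1}$ or $v_{j+3}$. Then
$v_{j+2}\to v$. So $T$ contains $(v_{j+2},v,x)$ and, by Lemma \ref{swap},
also $(x,v,v_{j+2})$. Applying $u_j$ to the latter and the former triple,
we find that
\begin{equation}\label{label}
(v_j,v_{j+1},\ell_j)\in T\ \text{ and }\ (v_j,v_{j+3},\ell_j)\in T,
\quad\text{where }\ell_j=u_j(v_{j+2},x).
\end{equation}

Let $d_i$ be the last projection for $i>n$, so that \eqref{day} holds for
every $i$. Define
\[
r_i=\begin{cases}
d_i(v_i,v_i,v_{i+2},v_{i+2})&\text{for $i$ even},\\
d_i(v_i,v_i,v_i,v_{i+2})&\text{for $i$ odd}.
\end{cases}
\]
By \eqref{day}, in both lines $d_i$ can be replaced by $d_{i+1}$. Hence
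$r_0=x$, and $r_i=v_{i+2}$ for $i\ge n-1$. In particular, $r_i=z$ for
$i=\max(n-1,M-2)$.

If $i\ge3$ is odd, compatibility gives
\[
r_{i-1}=d_i(v_{i-1},v_{i-1},v_{i+1},v_{i+1})\leftarrow
d_i(v_i,v_i,v_i,v_{i+2})=r_i.
\]
For $i=1$ the same computation gives $r_0\dfrom r_1$. If $i\ge2$ is even,
then by \eqref{label} the following triples belong to $T$:
\[
(v_{i-1},v_i,x),\quad(v_{i-1},v_i,\ell_{i-1}),\quad
(v_{i-1},v_{i+2},\ell_{i-1}),\quad(v_{i+1},v_{i+2},x).
\]
Applying $d_i$ to them, we obtain $(r_{i-1},r_i,x)\in T$, because
$d_i(x,\ell_{i-1},\ell_{i-1},x)=x$. Thus $r_{i-1}\to r_i$, and we have the
shorter realization.

(2) By (1) and Theorem \ref{class}(1), $\V$ is $n$-alvin and $n$-directed
distributive. If $n$ is odd, the alvin pattern read backwards is the
J\'onsson pattern. If $n$ is even, the terms $d_{n-i}(w,z,y,x)$ satisfy
Day's identities with ``even'' and ``odd'' exchanged. Use these terms,
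start from a realization of $\R\L\R\L\cdots$, and repeat the proof of (1)
with the same exchange. All the arrows are now solid, and we end with a
realization of $\R\L\R\L\cdots$ of length $n-1$.

For the last statement, consider the variety defined by the identities for
$\L^{n-1}$. By Theorem \ref{class} it realizes no shorter pattern. It is
congruence distributive, and it is $n$-permutable because it realizes
$\D^{n-1}$ \cite{HM}. So the left side of \eqref{dayid} is contained in
$\alpha\beta\vee\alpha\gamma$, which equals the right side. Hence the
variety is $n$-modular.
\end{proof}

Lipparini \cite{ricm} proved that, in a congruence modular variety,
$\alpha(\varrho\circ\varrho)$ is contained in the transitive closure of
$\alpha\varrho$, for every congruence $\alpha$ and every reflexive
compatible relation $\varrho$. Problem 5.8 of \cite{Li} asks whether $n$
factors suffice in an $n$-modular variety. Shortening gives the exact
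number.

\begin{theorem}\label{rel}
For $n\ge2$, every $n$-modular variety satisfies
\[
\alpha(\varrho\circ\varrho)\subseteq
\alpha\varrho\circ\dots\circ\alpha\varrho\qquad(n-1\text{ factors}).
\]
The number of factors cannot be lowered.
\end{theorem}

\begin{proof}
We may work in the variety defined by Day's identities, and in its free
algebra on $x,y,z$. It suffices to take for $\alpha$ the congruence
generated by $(x,z)$, to take for $\varrho$ the subuniverse of the square
generated by
\[
(x,x),\quad(y,y),\quad(z,z),\quad(x,y),\quad(y,z),
\]
and to join $x$ to $z$ by $n-1$ steps in $\alpha\varrho$. Regard elements
as ternary terms. The form of the generators gives the following rule:
\begin{equation}\label{subst}
\begin{gathered}
\text{if }(u,u'),(a,a'),(b,b'),(c,c'),(a,b'),(b,c')\in\varrho,\\
\text{then }u(a,b,c)\mathrel\varrho u'(a',b',c').
\end{gathered}
\end{equation}
Put $u^*=u(x,y,y)$. Then $x\mathrel\varrho u^*$. By \eqref{subst},
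$u\mathrel\varrho u'$ implies both $u^*\mathrel\varrho u'^*$ and
$u^*\mathrel\varrho u'$.

By the quoted result, there are $x=u_0,\dots,u_M=z$ with
$u_j\mathrel{\alpha\varrho}u_{j+1}$. In particular,
$u_j(x,y,x)\approx x$. Put $u_j=v_j=z$ for $j\ge M$, and define
\[
v_j=u_j(x,v_{j+1}^*,v_{j+1}),\qquad
w_j=u_j(v_{j+1}^*,v_{j+1}^*,v_{j+1}).
\]
We have $v_0=x$. Downward induction, using \eqref{subst}, gives
$v_j\mathrel\varrho v_{j+1}$ and $v_j\mathrel\alpha x$. For $j\ge1$, rule
\eqref{subst} also gives
\[
v_{j-1}\mathrel\varrho w_j\qquad\text{and}\qquad v_j\mathrel\varrho w_j.
\]
Each of $v_{j+1}^*$ and $v_{j+1}$ is $\varrho$-related to both $v_{j+1}$
and $v_{j+2}$. So, by idempotence,
\[
w_j\mathrel\varrho v_{j+1}\qquad\text{and}\qquad
w_j\mathrel\varrho v_{j+2}.
\]

With $d_i$ the last projection for $i>n$, let
\[
r_i=\begin{cases}
d_i(v_i,v_i,v_{i+1},v_{i+1})&\text{for $i$ even},\\
d_i(v_i,w_i,w_i,v_{i+1})&\text{for $i$ odd}.
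\end{cases}
\]
By \eqref{day}, $r_i\mathrel\alpha x$, and $d_i$ can again be replaced by
$d_{i+1}$. Writing both $r_{i-1}$ and $r_i$ by means of $d_i$ and
comparing the arguments, we get $r_{i-1}\mathrel\varrho r_i$. Moreover,
$r_0=x$ and $r_i=v_{i+1}$ for $i\ge n-1$. Hence $M$ can be replaced by
$\max(n-1,M-1)$, and the inclusion follows by iteration.

Optimality is clear for $n=2$. For $n\ge3$, take $\mathbf A$ and
$\mathbf C$ from Proposition \ref{model} with $P=\L^{n-1}$ and
$Q=\R^{n-2}$, so that $A=\{0,\dots,n-1\}$. As at the end of the proof of
Theorem \ref{daygumm}, $\mathbf A\times\mathbf C$ generates an $n$-modular
variety. Let $\alpha$ be the kernel of the projection onto $\mathbf C$.
Let $(a,\varepsilon)\mathrel\varrho(b,\delta)$ mean that $(a,b)\in E$ and,
if $\varepsilon=\delta=0$, that $(a,b)\in S$. This relation is reflexive,
and it is compatible by the argument used for $B$ in Step 4. Now
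$(0,0)\mathrel\varrho(0,1)\mathrel\varrho(n-1,0)$, while by \eqref{slow}
no chain of $n-2$ steps in $\alpha\varrho$ joins $(0,0)$ to $(n-1,0)$.
\end{proof}

We have not classified the implications between patterns outside the
congruence modular case. Theorem \ref{flip} and Proposition \ref{solid}
still apply there, and the condition in Theorem \ref{class}(2) is still
necessary. It is no longer sufficient: Polin's variety realizes $\R\D\R$
and is not congruence modular \cite[Example 2.4(h)]{Li}, so it does not
realize $\R\R\R\D$.

\begin{problem}
Given a pattern $P$ with an inner occurrence of $\D$, describe the
patterns realized by every variety which realizes $P$.
\end{problem}

\end{document}
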